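\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbf{B}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PF}{\mathcal{PF}}
\newcommand{\tH}{\tilde H}
\newcommand{\oD}{\overline{D}}
\newcommand{\oW}{\overline{W}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ndinv}{\operatorname{ndinv}}

\title{The ``new dinv'' theorem from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duane, Garsia and Zabrocki proved that
$\langle\Delta_{h_j}\BC_{p_1}\cdots\BC_{p_k}1,e_n\rangle$ counts a family of
two-shuffle parking functions by area and a statistic $\ndinv$. The difficult
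step is a recursion for this scalar product, which they obtained from
Macdonald reciprocity, the Cauchy identity and two Pieri summation formulas.
We give a short proof that uses none of these. The recursion comes from a
sequence of identities indexed by $a\ge1$. The case $a=1$ can be read off from
the one-cell Pieri rule, and one commutator then yields all the other cases.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{parking function} of size $N$ is a two-line array whose top row
$v_1,\dots,v_N$, the \emph{cars}, is a permutation of $1,\dots,N$, and whose
bottom row $u_1,\dots,u_N$, the \emph{diagonal numbers}, satisfies
\[
u_1=0,\qquad 0\le u_i\le u_{i-1}+1,\qquad
u_i=u_{i-1}+1\ \Longrightarrow\ v_i>v_{i-1}.
\]
Its \emph{area} is $u_1+\dots+u_N$. Its \emph{diagonal word} lists the cars by
decreasing diagonal number, with ties read from right to left. For instance
\begin{equation}\label{eq:example}
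\begin{bmatrix}8&3&6&1&4&7&2&5\\ 0&0&1&1&2&0&0&1\end{bmatrix}
\end{equation}
has area $5$ and diagonal word $45162738$.

Let $N=j+n$. Call the cars $1,\dots,j$ \emph{small} and the others \emph{big}.
We consider the parking functions in which $v_1=j+n$ and the diagonal word is a
shuffle of $1\cdots j$ with $j+1\cdots j+n$. Cutting such an array before each
big car with diagonal number $0$ divides it into \emph{sections}. For a
composition $p=(p_1,\dots,p_k)\models n$, let $\PF_j(p)$ be the set of these
parking functions that have $k$ sections, with $p_i$ big cars in the $i$-th.
Thus \eqref{eq:example} lies in $\PF_3(3,2)$.

These families come from the two part case of the Shuffle Conjecture
\cite{HHLRU}, which Haglund \cite{Hag} proved by means of the operators
$\Delta_{h_j}\tH_\mu=h_j[B_\mu]\tH_\mu$. Later Haglund, Morse and Zabrocki
\cite{HMZ} refined the conjecture to compositions, using the Hall--Littlewood
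operators
\begin{equation}\label{eq:BC}
\begin{aligned}
\BC_aF[X]&=(-q)^{1-a}\,F\big[X+\tfrac{1-q}{qz}\big]\,\Omega[zX]\,\Big|_{z^a},\\
\BB_aF[X]&=(-1)^{a}\,F\big[X+\tfrac{1-q}{z}\big]\,\Omega[-zX]\,\Big|_{z^a}.
\end{aligned}
\end{equation}
(The notation is recalled in Section 2.) Duane, Garsia and Zabrocki \cite{DGZ}
combined the two kinds of operators and proved the following theorems. Here
$h_{-1}=0$, and $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false
one.

\begin{theorem}\label{th:rec}
For $j\ge0$ and $p=(p_1,\dots,p_k)\models n\ge 1$,
\begin{align*}
\langle\Delta_{h_j}\BC_{p_1}\cdots\BC_{p_k}1,e_n\rangle
&=t^{p_1-1}q^{k-1}
\langle\Delta_{h_{j-1}}\BC_{p_2}\cdots\BC_{p_k}\BB_{p_1}1,e_n\rangle\\
&\qquad+\chi(p_1=1)\,
\langle\Delta_{h_j}\BC_{p_2}\cdots\BC_{p_k}1,e_{n-1}\rangle .
\end{align*}
\end{theorem}

\begin{theorem}\label{th:main}
For the same $j$ and $p$, and with $\ndinv$ the statistic of \cite{DGZ}
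recalled in Section 4,
\[
\langle\Delta_{h_j}\BC_{p_1}\cdots\BC_{p_k}1,e_n\rangle
=\sum_{PF\in\PF_j(p)}t^{\area(PF)}q^{\ndinv(PF)} .
\]
\end{theorem}

Most of the work lies in Theorem \ref{th:rec}. The proof in \cite{DGZ} passes
to the adjoints of $\BB_a$ and $\BC_a$ for the star scalar product. It expands
both sides as sums over partitions by the Cauchy identity and
Macdonald--Koornwinder reciprocity, and matches the sums by two Pieri summation
formulas and the relation between the two kinds of Pieri coefficients.
Zabrocki \cite{Zab} proved a related recursion with the same kind of tools. The
statistic has since been clarified: Hicks and Kim \cite{HK} described it
without recursion, and D'Adderio and Iraci \cite{DI} matched it with the usual
dinv of certain partially labelled Dyck paths.

Our purpose is to prove both theorems with much less. Of Macdonald polynomials
we use only the eigenvalues of the first Macdonald operator, the fact that
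multiplication by $e_1$ adds one cell, and the coefficients of $s_n$ and
$s_{1^n}$. We collect all values of $j$ in one linear functional $L$, and
reduce Theorem \ref{th:rec} to the identities $LW_a=\chi(a=1)L$ for some
explicit operators $W_a$. The case $a=1$ and one companion identity take a few
lines. A commutator then shows that the ideal generated by the errors in the
remaining cases is divisible by every power of a formal variable, and so is
zero.

The identities for $W_a$ are not new. After transposing and changing
normalizations, they are the form in which Yanagida \cite{Yan} proved a
conjecture of Awata and Yamada \cite{AY} on the Whittaker vector of the
deformed Virasoro algebra. His treatment goes through the higher Macdonald
operators, and we do not use it. We have not seen the connection with
\cite{DGZ} noted before. Raising an index by commuting with $e_1$ is a device
from \cite{GHT,BGHT}, and the commutator of the series $\oD$ and $D$ below is a
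known relation of the Ding--Iohara--Miki algebra (see \cite{Yan,BGLX}). What we
add is Proposition \ref{prop:comm} and the induction built on it.

Section 2 lists the facts we quote and reproves the two identities of
\cite{HMZ} that we need. Section 3 proves Theorem \ref{th:rec}. Section 4
deduces Theorem \ref{th:main}, using the map constructed in \cite{DGZ} with a
shorter check that it is bijective.

\section{Auxiliary facts on Macdonald polynomials and plethystic operators}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q,t)$, with
the Hall scalar product. Square brackets denote plethystic substitution, and
$\Omega=\sum_{n\ge0}h_n$. Thus $\Omega[-zX]=\sum_n(-z)^ne_n=1/\Omega[zX]$. A
symmetric function also stands for the operator of multiplication by it, and
$V_a$ is the coefficient of $z^a$ in a series of operators $V(z)$. Put
\[
M=(1-q)(1-t),\qquad \gamma=qt,\qquad \tau_YF[X]=F[X+Y].
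\]
For $Y$ and $Z$ not involving $X$ we have $\tau_Y\tau_Z=\tau_{Y+Z}$ and
\begin{equation}\label{eq:exchange}
[\tau_Y,e_1]=Y\tau_Y,\qquad
\tau_Y\,\Omega[ZX]=\Omega[YZ]\,\Omega[ZX]\,\tau_Y .
\end{equation}
We shall also use the following rule. If $N(w)$ is a Laurent polynomial in $w$,
then
\begin{equation}\label{eq:delta}
N(w)\sum_{r\in\mathbb Z}(w/x)^r\,\Big|_{w^b}=x^{-b}N(x),
\end{equation}
as one sees on monomials. The rule applies to the operators of the form
$N=\Omega[ZX]\tau_Y$ met below, because for $F\in\Lambda$ each homogeneous
component of $NF$ is a Laurent polynomial in the auxiliary variables.

For a partition $\mu$, let $B_\mu$ be the sum and $T_\mu$ the product of the
weights $q^{c-1}t^{r-1}$ of its cells, where $r$ is the row and $c$ the column
of the cell. Set
\[
D(z)=\Omega[-zX]\,\tau_{M/z},\qquad
\oD(z)=\gamma\,\Omega[zX/\gamma]\,\tau_{-M/z}.
\]
In the notation of \cite{GHT,BGHT}, $\oD_k=\gamma^{1-k}D_k^*$. We quote three
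standard properties of the modified Macdonald basis $\{\tH_\mu\}$ of $\Lambda$;
see \cite[Chapter VI]{Mac} and \cite{GHT,BGHT}.
\begin{align}
&e_1\tH_\nu=\sum_{\mu\leftarrow\nu}d_{\mu\nu}\tH_\mu
\quad\text{for some scalars }d_{\mu\nu},\label{eq:pieri}\\
&\langle\tH_\mu,h_n\rangle=1,\qquad\langle\tH_\mu,e_n\rangle=T_\mu
\qquad(\mu\vdash n),\label{eq:hooks}\\
&D_0\tH_\mu=(1-MB_\mu)\tH_\mu,\qquad
\oD_0\tH_\mu=\big(\gamma-MB_\mu(1/q,1/t)\big)\tH_\mu .\label{eq:eigen}
\end{align}
Here $\mu\leftarrow\nu$ means that $\mu$ is $\nu$ with one cell added. The
values of the $d_{\mu\nu}$ will play no role. Write $x_{\mu\nu}=T_\mu/T_\nu$
for the weight of the added cell. By \eqref{eq:exchange} we have
$[D_0,e_1]=MD_1$ and $[\oD_0,e_1]=-M\oD_1$, so \eqref{eq:pieri} and
\eqref{eq:eigen} give
\begin{equation}\label{eq:D1}
D_1\tH_\nu=-\sum_{\mu\leftarrow\nu}d_{\mu\nu}\,x_{\mu\nu}\,\tH_\mu,\qquad
\oD_1\tH_\nu=\sum_{\mu\leftarrow\nu}d_{\mu\nu}\,x_{\mu\nu}^{-1}\,\tH_\mu .
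\end{equation}

The operators \eqref{eq:BC} are $\BC_a=(-q)^{1-a}\CC_a$ and
$\BB_a=(-1)^a\CB_a$, where
\[
\CC(z)=\Omega[zX]\,\tau_{(1-q)/(qz)},\qquad
\CB(z)=\Omega[-zX]\,\tau_{(1-q)/z}.
\]
The next two identities are from \cite{HMZ}, and are quoted in \cite{DGZ}. We
include proofs for completeness.

\begin{prop}\label{prop:HMZ}
For $a,b,n\ge1$,
\[
\text{\rm a)}\ \ \BB_a\BC_b=q\,\BC_b\BB_a,\qquad\qquad
\text{\rm b)}\ \ \BB_n1=e_n=\sum_{(r_1,\dots,r_l)\models n}
\BC_{r_1}\cdots\BC_{r_l}1 .
\]
\end{prop}

\begin{proof}
a) Let $N(w)=\Omega[(w-z)X]\,\tau_{(1-q)/z+(1-q)/(qw)}$. By
\eqref{eq:exchange},
\begin{align*}
\CB(z)\CC(w)-q\,\CC(w)\CB(z)
&=\Big(\Omega\big[(1-q)\tfrac wz\big]
-q\,\Omega\big[(1-\tfrac1q)\tfrac zw\big]\Big)N(w)\\
&=(1-q)\,N(w)\sum_{r\in\mathbb Z}(w/z)^r .
\end{align*}
The coefficient of $w^b$ is $(1-q)z^{-b}N(z)$. As $N(z)=\tau_{(1-q^2)/(qz)}$
contains no positive power of $z$, the coefficient of $z^aw^b$ is $0$.

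b) The first equality is clear. For the second it suffices, by induction, to
show that $\sum_{a=1}^n\BC_ae_{n-a}=e_n$. Since $e_r[1/q-1]=(-1)^r(1-1/q)$ for
$r\ge1$,
\[
\BC_ae_{n-a}=(-q)^{1-a}\Big(h_ae_{n-a}
+(1-1/q)\sum_{s=a+1}^n(-1)^{s-a}h_se_{n-s}\Big).
\]
Summing the geometric series in $a$ leaves
$\sum_{s=1}^n(-1)^{s-1}h_se_{n-s}=e_n$.
\end{proof}

\section{Proof of the recursion}

Let $y$ be a new variable and $R=\mathbb Q(q,t)[[y]]$. For $F$ homogeneous of
degree $n$ put
\[
L(F)=\sum_{j\ge0}y^j\,\langle\Delta_{h_j}F,e_n\rangle ,
\]
and extend $L$ to a map $\Lambda[y]\to R$ that is linear over
$\mathbb Q(q,t)[y]$. By \eqref{eq:hooks},
\begin{equation}\label{eq:L}
L(\tH_\mu)=\prod_x\frac{x}{1-yx},
\end{equation}
where $x$ runs over the weights of the cells of $\mu$. Define two series of
operators on $\Lambda[y]$ by
\[
W(z)=\gamma\,\Omega[zX/\gamma]+y\,D(z),\qquad
\oW(z)=W(z)\,\tau_{-M/z}=\oD(z)+y\,\Omega[-zX].
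\]
Thus $W_a=\gamma^{1-a}h_a+yD_a$ for $a\ge1$. In particular $W_1=e_1+yD_1$,
while $\oW_1=\oD_1-ye_1$.

\begin{prop}\label{prop:first}
$LW_1=L\oW_1=L$.
\end{prop}

\begin{proof}
Fix $\nu\vdash n$ and write $x=x_{\mu\nu}$. By \eqref{eq:pieri} and
\eqref{eq:D1},
\[
W_1\tH_\nu=\sum_{\mu\leftarrow\nu}d_{\mu\nu}(1-yx)\tH_\mu,\qquad
\oW_1\tH_\nu=\sum_{\mu\leftarrow\nu}d_{\mu\nu}\,x^{-1}(1-yx)\tH_\mu .
\]
By \eqref{eq:L}, $(1-yx)L(\tH_\mu)=xL(\tH_\nu)$. So $L$ sends these two
functions to $L(\tH_\nu)\sum_\mu d_{\mu\nu}x$ and
$L(\tH_\nu)\sum_\mu d_{\mu\nu}$. Both sums equal $1$: take the scalar product
of \eqref{eq:pieri} with $e_{n+1}$ and with $h_{n+1}$, and use
\eqref{eq:hooks}.
\end{proof}

For $r\in\mathbb Z$ put $c_r=M(1-\gamma^r)/(1-\gamma)$. Then
$c_{-r}=-\gamma^{-r}c_r$, and
\begin{equation}\label{eq:cr}
\Omega[Mx]=\frac{(1-qx)(1-tx)}{(1-x)(1-\gamma x)}=1+\sum_{r\ge1}c_rx^r .
\end{equation}
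The following commutator does not involve Macdonald polynomials.

\begin{prop}\label{prop:comm}
For $a\ge1$,
\begin{equation}\label{eq:comm}
[\oW_a,W_1]=-M\,\oW_{a+1}+y\sum_{r=1}^a(-1)^{a-r}c_r\,W_{r+1}\,e_{a-r}.
\end{equation}
\end{prop}

\begin{proof}
Write $\equiv$ for equality up to negative powers of $z$. We show that
\[
[\oW(z),W_1]\equiv-\frac Mz\,\oW(z)
+y\sum_{r\ge1}c_rz^r\,W_{r+1}\,\Omega[-zX].
\]
The coefficients of $y^0$, $y^2$ and $y^1$ in this relation are, respectively,
\begin{align}
[\oD(z),e_1]&\equiv-\frac Mz\,\oD(z),\label{eq:y0}\\
\big[\Omega[-zX],D_1\big]&\equiv\sum_{r\ge1}c_rz^r\,D_{r+1}\,\Omega[-zX],
\label{eq:y2}\\
[\oD(z),D_1]&\equiv
\Big(-\frac Mz+\sum_{r\ge1}c_r\gamma^{-r}z^rh_{r+1}\Big)\Omega[-zX].
\label{eq:y1}
\end{align}
The first rule in \eqref{eq:exchange} gives \eqref{eq:y0}. The second gives
$\Omega[-zX]D(w)=\Omega[Mz/w]\,D(w)\,\Omega[-zX]$, and the coefficient of $w$
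in this identity is \eqref{eq:y2}.

For \eqref{eq:y1}, let $N(w)=\Omega[(z/\gamma-w)X]\,\tau_{M/w-M/z}$. By
\eqref{eq:exchange} and \eqref{eq:cr},
\[
[\oD(z),D(w)]
=\gamma\Big(\Omega\big[\tfrac{Mw}{z}\big]
-\Omega\big[\tfrac{Mz}{\gamma w}\big]\Big)N(w)
=\frac{\gamma M}{1-\gamma}\,N(w)\sum_{r\in\mathbb Z}(1-\gamma^r)(w/z)^r .
\]
Take the coefficient of $w$ by \eqref{eq:delta}. Since
$N(z/\gamma)=\tau_{(\gamma-1)M/z}$ contains no positive power of $z$,
\[
[\oD(z),D_1]=\frac{\gamma M}{(1-\gamma)z}\big(N(z)-\gamma N(z/\gamma)\big)
\equiv\frac{\gamma M}{(1-\gamma)z}\,\Omega[zX/\gamma]\,\Omega[-zX].
\]
On the other hand, by the value of $c_r$, the right side of \eqref{eq:y1}
equals
\[
\frac{M}{(1-\gamma)z}\big(\gamma\,\Omega[zX/\gamma]-\Omega[zX]\big)\Omega[-zX].
\]
The last two expressions differ by $M/((1-\gamma)z)\equiv0$.
\end{proof}

\begin{theorem}\label{th:W}
$LW_a=\chi(a=1)\,L$ for all $a\ge1$.
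\end{theorem}

\begin{proof}
The case $a=1$ is in Proposition \ref{prop:first}. Let $I$ be the ideal of $R$
generated by all $L(W_aF)$ with $a\ge2$ and $F\in\Lambda[y]$. We must show that
$I=0$.

Apply \eqref{eq:comm} to $F$ and then apply $L$. The sum over $r$ contributes
an element of $yI$, and $LW_1=L$. Hence
\[
M\,L(\oW_{a+1}F)\equiv L(\oW_aF)-L(\oW_aW_1F)\pmod{yI}.
\]
For $a=1$ the right side is $L(F)-L(W_1F)=0$, by Proposition \ref{prop:first}.
By induction on $a$, it follows that $L(\oW_aF)\in yI$ for all $a\ge2$ and all
$F$.

Now $W(z)=\oW(z)\tau_{M/z}$. So if $F[X+M/z]=\sum_{r\ge0}F_rz^{-r}$, which is a
finite sum, then $W_aF=\sum_{r\ge0}\oW_{a+r}F_r$. Therefore $I\subseteq yI$.
Iterating gives $I\subseteq y^mR$ for every $m$, so $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rec}]
Since $M+t(1-q)=1-q$, we have
\[
W(z)\,\tau_{t(1-q)/z}=\gamma\,\CC(z/\gamma)+y\,\CB(z).
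\]
Write $F[X+t(1-q)/z]=F+\sum_{r\ge1}G_rz^{-r}$. Applying both sides to $F$ and
taking the coefficient of $z^a$, with $a\ge1$, gives
\[
W_aF+\sum_{r\ge1}W_{a+r}G_r=(-t)^{1-a}\big(\BC_aF-y\,t^{a-1}\BB_aF\big).
\]
By Theorem \ref{th:W}, $L$ sends the left side to $\chi(a=1)L(F)$. Thus
\[
L(\BC_aF)=y\,t^{a-1}L(\BB_aF)+\chi(a=1)\,L(F).
\]
Take $a=p_1$ and $F=\BC_{p_2}\cdots\BC_{p_k}1$. By Proposition
\ref{prop:HMZ}~a), $\BB_aF=q^{k-1}\BC_{p_2}\cdots\BC_{p_k}\BB_a1$. The
coefficient of $y^j$ is now the assertion.
\end{proof}

\section{The new dinv and the enumeration}

We encode our parking functions as words in the ordered alphabet
\[
b_0<s_0<b_1<s_1<b_2<\cdots,
\]
writing $b_i$ for a big car and $s_i$ for a small car with diagonal number $i$.
These letters are the dominoes of \cite{DGZ}, and the order is the one used for
polyominoes in \cite{ADDHL,DI}. Call a word \emph{admissible} if it starts with
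$b_0$ and each later letter is at most the successor of the letter before it.

The encoding is a bijection from the parking functions under consideration onto
the admissible words with $j$ small and $n$ big letters. Indeed, if
$u_i=u_{i-1}+1$, then $v_i$ is larger than $v_{i-1}$ but precedes it in the
diagonal word. The shuffle condition then forces $v_{i-1}$ to be small and
$v_i$ to be big, which is admissibility. Conversely, given an admissible word,
there is exactly one way to number the letters of each kind increasingly in the
order of the diagonal word. It gives a parking function, and $v_1=j+n$ because
the first letter is read last.

The area of a word is the sum of its subscripts. A section is an admissible
word with only one $b_0$, and the admissible words are exactly the
concatenations of one or more sections.

A section $S\ne b_0$ starts with $b_0s_0$. Following \cite{DGZ}, form the word
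$\varphi(S)$ in three steps. Delete this $s_0$. Replace every $b_i$ with
$i\ge1$ by $b_{i-1}$. Then replace every resulting factor $b_{i-1}s_i$ by
$s_{i-1}b_i$.

\begin{prop}\label{prop:phi}
The map $\varphi$ is a bijection from the sections other than $b_0$ onto all
admissible words. If $S$ has $a$ big letters, then $\varphi(S)$ has $a$ big
letters, one small letter fewer than $S$, and area $\area(S)-(a-1)$.
\end{prop}

\begin{proof}
For each \emph{level} $i\ge0$ consider the following blocks.
\[
\begin{array}{l|ccc}
 &\text{type I}&\text{type II}&\text{type III}\\ \hline
\text{upper}&b_{i+1}s_{i+1}&b_{i+1}&s_i\\
\text{lower}&s_ib_{i+1}&b_i&s_i
\end{array}
\]
A word without $b_0$ is cut uniquely into upper blocks by requiring each factor
$b_{i+1}s_{i+1}$ to be a block. Any word is cut uniquely into lower blocks by
requiring each factor $s_ib_{i+1}$ to be a block. Call a possibly empty
sequence of types and levels \emph{legal} if its first level is $0$, the level
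rises by at most one after type I, and it does not rise after types II and III.

An upper block has level at most $m$ exactly when its first letter is at most
$b_{m+1}$. In a section $b_0s_0U$ with $U$ cut into upper blocks, the next
letter may be anything up to $b_1$ after the prefix $b_0s_0$, up to $b_{i+2}$
after a block $b_{i+1}s_{i+1}$, and up to $b_{i+1}$ after a block $b_{i+1}$ or
$s_i$. (The cutting rule excludes $s_{i+1}$ after the block $b_{i+1}$.) So the
sections other than $b_0$ correspond bijectively to the legal sequences.

A lower block has level at most $m$ exactly when its first letter is at most
$s_m$. In an admissible word $b_0U'$ with $U'$ cut into lower blocks, the next
letter may be anything up to $s_0$ after the prefix $b_0$, up to $s_{i+1}$
after a block $s_ib_{i+1}$, and up to $s_i$ after a block $b_i$ or $s_i$. (The
cutting rule excludes $b_{i+1}$ after the block $s_i$.) So the admissible words
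also correspond bijectively to the legal sequences.

The map $\varphi$ replaces the prefix $b_0s_0$ by $b_0$, and each upper block
by the lower block beneath it. It is therefore a bijection. Each replacement of
a block keeps the number of letters of each kind, and lowers the area by the
number of big letters in the block.
\end{proof}

We can now state the definition of $\ndinv$. The empty word has $\ndinv=0$. If
$w=Sw'$ has $k$ sections, the first of which is $S$, then
\begin{equation}\label{eq:ndinv}
\ndinv(w)=
\begin{cases}
\ndinv(w')&\text{if }S=b_0,\\
k-1+\ndinv\big(w'\varphi(S)\big)&\text{otherwise.}
\end{cases}
\end{equation}
Each step removes one letter, so the recursion ends. For the parking function
\eqref{eq:example} the steps are
\[
b_0s_0b_1s_1b_2\,|\,b_0s_0b_1\ \to\ b_0s_0b_1\,|\,b_0s_0b_1b_1\ \to\
b_0s_0b_1b_1\,|\,b_0\,|\,b_0\ \to\ b_0\,|\,b_0\,|\,b_0\,|\,b_0\,|\,b_0,
\]
so that $\ndinv=1+1+2=4$, the value found in \cite{DGZ}.

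\begin{remark}
The displayed definition of $\ndinv$ in the arXiv version of \cite{DGZ} does
not separate the case $S=b_0$. The accompanying text and algorithm there assign
no contribution to the removal of a big car, as \eqref{eq:ndinv} does.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider the recursion
\begin{equation}\label{eq:final}
f_j(p_1,\dots,p_k)=t^{p_1-1}q^{k-1}\sum_{r\models p_1}f_{j-1}(p_2,\dots,p_k,r)
+\chi(p_1=1)\,f_j(p_2,\dots,p_k),
\end{equation}
with $f_{-1}=0$ and $f_j(\varnothing)=\chi(j=0)$. It has only one solution,
since every term on the right has a smaller value of $j+n$. The left side of
Theorem \ref{th:main} is a solution, by Theorem \ref{th:rec}, Proposition
\ref{prop:HMZ}~b), and $\langle\Delta_{h_j}1,1\rangle=h_j[0]=\chi(j=0)$.

For the right side, let the empty word be the only word with empty composition,
and write $w\in\PF_j(p)$ as $Sw'$. The case $S=b_0$ occurs only when $p_1=1$.
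There $w'$ ranges over $\PF_j(p_2,\dots,p_k)$ with the same area and $\ndinv$
as $w$, which gives the last term of \eqref{eq:final}. On the remaining words,
Proposition \ref{prop:phi} shows that $w\mapsto w'\varphi(S)$ is a bijection
onto
\[
\bigcup_{r\models p_1}\PF_{j-1}(p_2,\dots,p_k,r).
\]
Its inverse cuts a word after $k-1$ sections, applies $\varphi^{-1}$ to the
rest, and moves the result to the front. This bijection lowers the area by
$p_1-1$ and, by \eqref{eq:ndinv}, lowers $\ndinv$ by $k-1$. That gives the
first term of \eqref{eq:final} and completes the proof.
\end{proof}

\end{document}
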